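\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb}
\usepackage[margin=0.9in]{geometry}

\newcommand{\RR}{{\mathbb{R}}}
\newcommand{\CC}{{\mathbb{C}}}
\newcommand{\ZZ}{{\mathbb{Z}}}
\newcommand{\HH}{{\mathcal{H}}}
\newcommand{\MM}{{\mathcal{M}}}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\DeclareMathOperator{\avg}{avg}
\DeclareMathOperator{\dist}{dist}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}

\begin{document}

\title{Gordian unknots exist in the three-sphere}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A Gordian Unknot is an unknotted loop of thick rope that cannot be made round without stretching or thinning it. We show that Gordian Unknots exist in the round three-sphere. The examples are explicit and can be arbitrarily thin, and one of them stays locked even if the rope may stretch without limit. We deduce that Gordian Unknots also exist in $\RR^3$ for a generic asymptotically Euclidean metric. The case of the Euclidean metric itself remains open.
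\end{abstract}

\maketitle

\section{Introduction}

Every unknotted curve can be deformed to a round circle. A loop of rope has less freedom, since it cannot bend too sharply, pass too close to itself, or grow longer. It is natural to ask whether these restrictions alone, with no help from friction, can keep an unknotted loop from being untangled. A loop that is trapped in this way is called a \emph{Gordian Unknot}. Its existence means that no process of shortening a rope can untangle every unknot.

Coward and Hass \cite{CH} singled out two basic problems in the theory of physical knots: to find a Gordian Split Link and to find a Gordian Unknot. They solved the first. In this paper we solve the second in the round three-sphere, for rope of uniform thickness and with the standard definition of thickness.

\begin{theorem}\label{main}
Gordian Unknots exist in the round three-sphere, and they can be arbitrarily thin.
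\end{theorem}

The examples can be transplanted to $\RR^3$ after an arbitrarily small smooth change of metric. We do not settle the problem for the Euclidean metric, which is the setting of \cite{CH}.

The question goes back to the work of Freedman, He and Wang on knot energies \cite{FHW}. Piera\'nski, Przyby\l{} and Stasiak \cite{PPS} found numerical candidates, and the authors of \cite{CFKSW} expect that there are infinitely many. Nabutovsky \cite{N} proved an analogue for hyperspheres of dimension at least five. For links, the theorem of Coward and Hass was followed by the Gordian pair of Kusner and Kusner \cite{KK}, the Gordian unlinks of Ayala and Hass \cite{AH}, and Bauermeister's split links for the Gehring problem \cite{B}. All of these have more than one component. For unknots, a preprint of Ayala \cite{A} treats a different model, in which the rope is thinner than its curvature bound requires. Ayala and Bauermeister \cite{AB} prove a planar analogue and record the problem for thick rope as open. Thick curves in the three-sphere have been studied by Kusner \cite{K} and Gerlach \cite{G}. To our knowledge, no Gordian Unknot for the standard thickness was previously known in any simply connected space of constant curvature.

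Here are the definitions. A $C^1$ knot in a complete Riemannian manifold is \emph{$r$-thick} if the exponential map is injective on its normal vectors of length less than $r$. We parametrize knots by $\RR/2\pi\ZZ$ with constant speed. An \emph{$r$-thick isotopy} is a continuous path of $r$-thick knots. Thickness bounds curvature, so it makes no difference whether continuity is meant in $C^0$ or in $C^1$. An $r$-thick unknot is \emph{Gordian} if no $r$-thick isotopy takes it to a round circle without exceeding its initial length. In Euclidean space, rescaling shows that this agrees with the fixed-length definition of \cite{CH}. In the sphere it is essential to let the rope shrink, since a long rope would otherwise be Gordian for a trivial reason.

All of our examples in the unit sphere $S^3\subset\CC^2$ are \emph{coils}
\begin{equation}\label{coil}
\gamma(t)=(ae^{it},\,be^{iqt}),\qquad a^2+b^2=1 .
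\end{equation}
For an integer $q$, such a curve winds $q$ times about a great circle. Letting $b$ decrease to zero shows that it is unknotted. The first example, $K_2$, has $q=2$ and $b^2=1/3$. It is trapped no matter how much extra rope is supplied.

\begin{theorem}\label{two}
The unknot $K_2$ is $r_2$-thick, where $r_2=\arcsin\sqrt{2/3}\approx 0.955$. For $0<r\le r_2$, there is an $r$-thick isotopy from $K_2$ to a round circle, with no restriction on length, if and only if $r\le\arcsin(4/5)\approx0.927$.
\end{theorem}

For $q\ge3$ we choose $b$ so that the rope is bent as sharply as possible and successive turns just touch. The resulting coil $K_q$ is a spherical version of the optimal helix of Maritan, Micheletti, Trovato and Banavar \cite{MMTB}. Informally, it is a compressed spring. To expand, it would have to bend its axis away from the great circle, and the contact between its turns prevents this. Theorem \ref{main} is a consequence of the following precise statement.

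\begin{theorem}\label{thin}
For each integer $q\ge3$ there is a coil $K_q$, of length $L_q$, that is $r_q$-thick for some $r_q\in(0,\pi/2)$ with $1/q<\sin r_q<5/q$, and that has the following properties.
\begin{enumerate}
\item Every $r_q$-thick knot sufficiently close to $K_q$ is either a rotated copy of $K_q$ or is strictly longer.
\item For some $\varepsilon_q>0$, no $(r_q-\varepsilon_q)$-thick isotopy through knots of length at most $L_q+\varepsilon_q$ takes $K_q$ to a round circle.
\end{enumerate}
\end{theorem}

Now let $\MM$ be the space of smooth metrics on $\RR^3$ whose difference from the Euclidean metric tends to zero at infinity, together with all its derivatives. Give $\MM$ the topology of uniform convergence of each derivative. Call a $1$-thick knot \emph{locked} if no $1$-thick isotopy that never exceeds its initial length can shorten it by $1$ or take it to a round circle.

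\begin{theorem}\label{generic}
Fix a knot type and a number $N$. For all metrics in an open dense subset of $\MM$, this knot type contains a locked knot of length greater than $N$.
\end{theorem}

In particular the Euclidean metric is a smooth limit of metrics that have Gordian Unknots. By Baire's theorem, a generic metric in $\MM$ has arbitrarily long locked knots in every knot type.

Section \ref{gap} converts thickness into inequalities and proves Theorem \ref{two}. Section \ref{coils} constructs the coils $K_q$. Section \ref{rigid} shows that they are rigid, and contains the main work. Section \ref{proofs} proves Theorems \ref{thin} and \ref{generic}.

\section{A Gap in the Lengths of Thick Knots}\label{gap}

The three lemmas of this section are standard in substance; see \cite{F,CKS} and, for the sphere, \cite{G}. We include proofs because we need local versions.

\begin{lemma}\label{balls}
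A knot $K$ is $r$-thick if and only if $\dist(\exp\nu,K)=|\nu|$ for every normal vector $\nu$ with $|\nu|\le r$. For a knot $c$ in $S^3\subset\RR^4$ and $r<\pi/2$, this holds if and only if
\begin{equation}\label{T}
\dist\big(c(t),\,c(s)+\RR c'(s)\big)\le\frac{|c(t)-c(s)|^2}{2\rho}
\end{equation}
for all $s$ and $t$. Here $\rho=\sin r$, and the distances in \eqref{T} are Euclidean.
\end{lemma}

\begin{proof}
A shortest geodesic from $K$ to $\exp\nu$ is normal to $K$ and has length at most $|\nu|$. If $K$ is $r$-thick and $|\nu|<r$, it must therefore be the geodesic determined by $\nu$. The case $|\nu|=r$ follows by continuity. Conversely, if two distinct minimizing normal geodesics meet before time $r$, then neither minimizes beyond the meeting point.

In the sphere, the condition says that $\ip{c(t)}{c(s)\cos r+n\sin r}\le\cos r$ for each unit vector $n$ orthogonal to $c(s)$ and $c'(s)$. Let $d=|c(t)-c(s)|$, and let $p$ be the length of the projection of $c(t)$ to the plane of these vectors $n$. Since $1-\ip{c(s)}{c(t)}=d^2/2$, the condition reads $p\le (d^2/2)\cot r$. The left side of \eqref{T} is $\sqrt{p^2+d^4/4}$, so the two conditions agree for each pair $s,t$.
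\end{proof}

Inequality \eqref{T} says that $c(t)$ lies outside every open Euclidean ball of radius $\rho$ tangent to the curve at $c(s)$. It holds automatically when $|c(t)-c(s)|\ge2\rho$.

\begin{lemma}\label{necessary}
Let $c:\RR\to\RR^n$ be a unit speed $C^1$ curve and let $\ell>\pi\rho$. Suppose that $c(s)\ne c(t)$ and that \eqref{T} holds whenever $0<|s-t|\le\ell$. Then $c'$ is Lipschitz with $|c''|\le1/\rho$, and
\[
|c(s)-c(t)|\ge2\rho\qquad\text{whenever}\qquad\pi\rho\le|s-t|\le\ell-\pi\rho .
\]
\end{lemma}

\begin{proof}
Fix $t$ and put $d(s)=|c(s)-c(t)|$. Inequality \eqref{T} says that $d'^2\ge1-d^2/4\rho^2$. So where $0<d<2\rho$, the derivative of $2\rho\arcsin(d/2\rho)$ has absolute value at least $1$. Suppose $0<|s-t|\le\ell-\pi\rho$ and $d(s)<2\rho$. Moving from $s$ in the direction in which $d$ decreases, we reach a zero of $d$ within distance $2\rho\arcsin(d(s)/2\rho)<\pi\rho$. This zero must be $t$. This proves the last assertion, and shows that $d(t\pm h)\ge2\rho\sin(h/2\rho)$ for small $h>0$.

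It follows that $c(t\pm h)-c(t)$ has component $\pm h+O(h^3)$ along $c'(t)$, uniformly in $t$, while its normal component has length at most $h^2/2\rho$. Hence $|c(t+h)-2c(t)+c(t-h)|\le h^2/\rho+O(h^3)$. Dividing by $h^2$ and letting $h\to0$ bounds the distributional derivative $c''$ by $1/\rho$.
\end{proof}

For a knot satisfying \eqref{T}, we may take $\ell$ as close to its length as we like. The length is at least $4\rho$, since $d\ge2\rho$ at a maximum of $d$. The estimates in the proof also show that such knots, if they have bounded length and lie in a bounded set, subconverge in $C^1$ to an embedded curve.

\begin{lemma}\label{sufficient}
Let $c$ be a smooth unit speed curve in $\RR^n$ with $|c''|\le1/\rho$. If the distance from $c(t)$ is nondecreasing along the arc from $c(t)$ to $c(s)$, then \eqref{T} holds for this pair.
\end{lemma}

\begin{proof}
We may assume $s>t$. Put $x(s)=c(s)-c(t)$ and $d=|x|$, and let $y$ be the left side of \eqref{T}. Then $y^2=d^2-\ip{x}{c'}^2$. Since $c''$ is orthogonal to $c'$,
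\[
(y^2)'=-2\ip{x}{c'}\ip{x}{c''}\le 2dd'\,y/\rho .
\]
Thus $y'\le dd'/\rho$ wherever $y>0$, and integration gives $y\le d^2/2\rho$.
\end{proof}

The next proposition shows that one particular length is forbidden for very thick knots. The proof is modeled on the Fourier proof of Wirtinger's inequality. For immersed curves in $S^2$, the way in which a curvature bound disconnects the space of curves is described in \cite{SZ}.

\begin{proposition}\label{forbidden}
If $r<\pi/2$ and $\sin r>4/5$, then no $r$-thick knot in $S^3$ has length $2\pi\sqrt{8/5}$.
\end{proposition}

\begin{proof}
Let $c(t)=\sum_{n\in\ZZ}c_ne^{int}$, with $c_n\in\CC^2$, be an $r$-thick knot of speed $w$. By Lemmas \ref{balls} and \ref{necessary}, $|c''|\le w^2/\sin r$. Since $(n^2-1)(n^2-4)\ge0$ for every integer $n$, Parseval's identity gives
\[
0\le\sum_n(n^4-5n^2+4)|c_n|^2\le\frac{w^4}{\sin^2r}-5w^2+4 .
\]
When $w^2=8/5$, this says that $\sin^2r\le16/25$.
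\end{proof}

\begin{proof}[Proof of Theorem \ref{two}]
Consider the coils with $q=2$ and $b^2=x\in[0,1/3]$. The square of the radius of curvature in $\RR^4$ is $(1+3x)^2/(1+15x)$. This equals $2/3$ when $x=1/3$. It is always at least $16/25$, because $25(1+3x)^2-16(1+15x)=9(1-5x)^2$. With $z=\sin^2(u/2)$ we have
\[
\tfrac14|\gamma(t+u)-\gamma(t)|^2=(1-x)z+4xz(1-z).
\]
This is a concave function of $z\in[0,1]$ whose value at $z=1$ is at least $2/3$. So it increases up to its maximum and is at least $2/3$ from there on. By Lemmas \ref{balls} and \ref{sufficient}, $K_2$ is $r_2$-thick, and these coils form an $\arcsin(4/5)$-thick isotopy from $K_2$ to a great circle.

The length of $K_2$ is $2\pi\sqrt2$, while a round circle has length at most $2\pi$. Any isotopy between them passes through the length $2\pi\sqrt{8/5}$. By Proposition \ref{forbidden}, it cannot be $r$-thick if $\sin r>4/5$.
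\end{proof}

\section{Tight Coils}\label{coils}

In this section and the next, $q\ge3$ is any real number. Non-integer values will be used for Theorem \ref{generic}. For the coil \eqref{coil}, write $v=|\gamma'|$ for the speed and $\rho=v^2/|\gamma''|$ for the radius of curvature in $\RR^4$. Both are constant.

\begin{proposition}\label{tight}
For each $q\ge3$ there are $a,b>0$ and $\varphi\in(3\pi/2q,\,11\pi/6q)$ such that the coil \eqref{coil} has the following properties.
\begin{enumerate}
\item $|\gamma(t+\varphi)-\gamma(t)|=2\rho$ for all $t$, and $\rho<1$.
\item Inequality \eqref{T} holds whenever $|s-t|\le\pi$.
\item $v^2>2$, $\ b<\rho$, $\ 1/q<\rho<5/q$, and $\pi\rho<v\varphi<2\pi\rho$.
\end{enumerate}
\end{proposition}

\begin{proof}
For $\varphi\in[3\pi/2q,\,11\pi/6q]$ put $\psi=\varphi/2$ and
\[
\eta=-\frac{q\sin\varphi}{\sin q\varphi},
\]
and determine $a,b>0$ by $a^2+b^2=1$ and $q^2b^2=\eta a^2$. On this interval $1/2\le-\sin q\varphi\le1$. Also $\varphi<2$, so $0.45\,\varphi<\sin\varphi<\varphi$. Hence $2<\eta<12$. We have
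\begin{equation}\label{vrho}
v^2=a^2(1+\eta)=\frac{1+\eta}{1+\eta/q^2},\qquad\frac{\rho^2}{v^2}=\frac{1+\eta}{1+q^2\eta}.
\end{equation}
Thus $2<v^2<13$ and $v/q<\rho<\sqrt{3/2}\,v/q$. Together with $qb<v$, these inequalities give (3).

Put
\[
E(u)=\tfrac14|\gamma(t+u)-\gamma(t)|^2=a^2\sin^2(u/2)+b^2\sin^2(qu/2),
\]
and let $z=q\sin\psi$. By \eqref{vrho}, $\rho^2-E(\varphi)$ is a positive multiple of
\[
W=\frac{(1+\eta)^2}{\eta+q^{-2}}-\eta\sin^2q\psi-z^2 .
\]
The first term lies between $\eta+2-q^{-2}$ and $\eta+2+\eta^{-1}$. We evaluate $W$ at the two ends of the interval, using the fact that $\sin x/x$ decreases and $\tan x/x$ increases on $(0,\pi/2)$.

At $\varphi=3\pi/2q$ we have $\sin^2q\psi=1/2$, $\ 3\le\eta\le2z$ and $z\ge3/\sqrt2$. So $W\le z+7/3-z^2<0$.

At $\varphi=11\pi/6q$ we have $\sin^2q\psi<0.07$ and
\[
z^2=\tfrac14\eta\,q\tan\psi\le\tfrac34\eta\tan(11\pi/36)<1.08\,\eta .
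\]
So $W>17/9-0.15\,\eta>0$. We fix an interior value of $\varphi$ at which $W=0$. Then $\rho^2=E(\varphi)<1$, which is (1).

It remains to prove (2). Put $Q(u)=-q\sin qu/\sin u$. Our choice of $b$ gives $a^2=b^2Q(\varphi)$, so
\[
E'(u)=\tfrac12b^2\sin u\,\big(Q(\varphi)-Q(u)\big).
\]
On $(0,\pi/q]$ we have $Q\le0$. On $(\pi/q,2\pi/q)$ the function $Q$ is positive, tends to zero at both ends, and satisfies
\[
(\log Q)''=\frac1{\sin^2u}-\frac{q^2}{\sin^2qu}<0,
\]
because $q\sin u>1$ there. Also $(\log Q)'=-\cot u\le0$ at $u=3\pi/2q$, so $Q'(\varphi)<0$. It follows that there is $u_1<\varphi$ such that $E$ increases on $[0,u_1]$, decreases on $[u_1,\varphi]$ and increases on $[\varphi,2\pi/q]$. On $[2\pi/q,\pi]$ we have $E\ge a^2\sin^2(\pi/q)=E(2\pi/q)$. Hence $E\ge\rho^2$ on all of $[u_1,\pi]$. Inequality \eqref{T} is therefore automatic for $u_1\le|s-t|\le\pi$, and it follows from Lemma \ref{sufficient} for $|s-t|\le u_1$.
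\end{proof}

We call this curve a \emph{tight coil} and put $r_q=\arcsin\rho$. When $q$ is an integer, it is the knot $K_q$. It has length $L_q=2\pi v$, and it is $r_q$-thick by Lemma \ref{balls}.

\section{Rigidity of Tight Coils}\label{rigid}

Fix a tight coil $\gamma$, with $\varphi=2\psi$ as above. Let $R(z_1,z_2)=(z_1,e^{2\pi iq}z_2)$. Let $\HH$ be the space of maps $c:\RR\to\CC^2$, locally of Sobolev class $H^2$, with $c(t+2\pi)=Rc(t)$. Then $\gamma\in\HH$. Inner products on $\CC^2=\RR^4$ are real, and $\avg$ denotes the average over a period. Let $G$ be the identity component of the centralizer of $R$ in $SO(4)$, and let $\mathfrak g$ be its Lie algebra. If $q$ is an integer, then $\HH$ consists of closed curves and $G=SO(4)$. Otherwise $G$ is the torus that rotates the two coordinates separately.

Write $\Delta c(t)=c(t+\varphi)-c(t)$. The next proposition says that a few of the constraints on a thick curve already suffice to hold $\gamma$ in place.

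\begin{proposition}\label{rigidity}
Suppose that $c\in\HH$ satisfies, for some constant $w$,
\begin{equation}\label{constraints}
|c|=1,\qquad|c'|=w\le v,\qquad|c''|\le w^2/\rho,\qquad|\Delta c|\ge2\rho .
\end{equation}
If $c$ is uniformly close enough to $\gamma$, then $c\in G\gamma$.
\end{proposition}

The proof follows the scheme of prestress stability for tensegrity frameworks, due to Connelly and Whiteley \cite{CW}: we show that a quadratic form is positive on all nontrivial infinitesimal motions. The form is
\[
P(c)=\avg\big(|c''|^2-(1+q^2)|c'|^2+q^2|c|^2\big).
\]
An element of $\HH$ has an expansion
\begin{equation}\label{fourier}
\Big(\sum_{k\in\ZZ}\alpha_ke^{i(1+k)t},\ \sum_{k\in\ZZ}\beta_ke^{i(q+k)t}\Big),
\end{equation}
and in these terms
\begin{equation}\label{symbol}
P=\sum_k\big(p(1+k)|\alpha_k|^2+p(q+k)|\beta_k|^2\big),\qquad p(x)=(x^2-1)(x^2-q^2).
\end{equation}
For $q=2$ this form was nonnegative. It now has negative directions, whose number grows with $q$, but its terms with $|k|>2q$ have positive coefficients. We will use the contact between turns to eliminate the remaining frequencies. This requires one computation. For $\mu\in\{\pm1,\pm q\}$, put $\lambda_\mu=\mu(\mu+k)$.

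\begin{lemma}\label{nonzero}
Suppose that $0<k\le2q$ and that the four numbers $\lambda_\mu$ are distinct. Then
\[
D=\sum_\mu\frac{\cos((k+2\mu)\psi)}{\prod_{\nu\ne\mu}(\lambda_\mu-\lambda_\nu)}\ne0 .
\]
\end{lemma}

\begin{proof}
Put $m=q-1$ and $M=q+1$, and write $2\mu=A+B$ with $A=\pm M$ and $B=\pm m$. Since $\lambda_\mu-\lambda_\nu=(\mu-\nu)(\mu+\nu+k)$, the denominator is $kAB(A+B)(k+A)(k+B)$. Since $A^2-B^2=4q$, its reciprocal is
\[
\frac1{4qkAB}\Big(\frac1{k+B}-\frac1{k+A}\Big).
\]
Assume for now that none of $k\psi$, $m\psi$, $M\psi$ is a multiple of $\pi$, and write $C_x=\cot x\psi$. Then
\[
\cos((k+A+B)\psi)=\sin k\psi\,\sin A\psi\,\sin B\psi\,\big(C_kC_AC_B-C_k-C_A-C_B\big).
\]
The quotient $\sin A\psi\,\sin B\psi/(AB)$ does not depend on the signs. Terms that are odd in $A$ cancel in the sum
\[
\sum_{A,B}\frac{C_kC_AC_B-C_k-C_A-C_B}{k+B}=-2\sum_B\frac{C_k+C_B}{k+B}=-4\,\frac{kC_k-mC_m}{k^2-m^2}.
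\]
With $k+A$ in the denominator we get the same expression with $M$ in place of $m$. Therefore
\[
D=\frac{4\sin k\psi\,\sin m\psi\,\sin M\psi}{k(q^2-1)}\;h[m^2,M^2,k^2],
\]
where $h(x^2)=x\cot x\psi$ and the brackets denote a second divided difference.

The partial fraction expansion of the cotangent gives
\[
h(y)=\frac1\psi+\frac2\psi\sum_{j\ge1}\Big(1+\frac{(j\pi/\psi)^2}{y-(j\pi/\psi)^2}\Big),
\]
and the second divided difference of $1/(y-y_0)$ at $y_1,y_2,y_3$ is $1/\prod_i(y_i-y_0)$. Put $(x_1,x_2,x_3)=(m,M,k)\,\psi/\pi$. We obtain
\begin{equation}\label{product}
D=-\frac{8\psi^3}{\pi^4k(q^2-1)}\,\prod_{i=1}^3\frac{\sin\pi x_i}{1-x_i^2}\;\Big(1+\sum_{j\ge2}j^2\prod_{i=1}^3\frac{1-x_i^2}{j^2-x_i^2}\Big).
\end{equation}
Since $3/4<q\psi/\pi<11/12$ and $q\ge3$, we have
\[
\tfrac12<x_1<1,\qquad\tfrac34<x_2<\tfrac{11}9<\sqrt{\tfrac32},\qquad0<x_3<\tfrac{11}6 .
\]
The function $\sin\pi x/(1-x^2)$ extends to a positive continuous function on $(0,2)$. So \eqref{product} remains valid, by continuity in $\psi$, in the cases that we excluded. It remains to show that the last factor of \eqref{product} is not zero.

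The ratio $|1-x_i^2|/(4-x_i^2)$ is at most $1/5$ for $i=1,2$ and less than $4$ for $i=3$. So the term $j=2$ has absolute value less than $16/25$. For $j\ge3$ we have
\[
\prod_i|1-x_i^2|\le\tfrac34\cdot\tfrac12\cdot\tfrac52<1,\qquad\prod_i(j^2-x_i^2)\ge(j^2-1)(j^2-\tfrac32)(j^2-4)>j^6/3 .
\]
These terms contribute less than $\sum_{j\ge3}3/j^4<1/8$ in absolute value. As $16/25+1/8<1$, the last factor is positive.
\end{proof}

\begin{lemma}\label{linear}
Suppose that $\zeta\in\HH$ satisfies $P(\zeta)\le0$ and, almost everywhere,
\begin{equation}\label{flex}
\ip\gamma\zeta=\ip{\gamma'}{\zeta'}=\ip{\gamma''}{\zeta''}=\ip{\Delta\gamma}{\Delta\zeta}=0 .
\end{equation}
Then $\zeta=\Omega\gamma$ for some $\Omega\in\mathfrak g$.
\end{lemma}

\begin{proof}
Expand $\zeta$ as in \eqref{fourier}. For a given $k$, put
\[
X_1=a\alpha_k,\qquad X_{-1}=a\overline{\alpha_{-k}},\qquad X_q=b\beta_k,\qquad X_{-q}=b\overline{\beta_{-k}} .
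\]
The coefficient of $e^{ikt}$ in $2\ip{\gamma^{(j)}}{\zeta^{(j)}}$ is $\sum_\mu X_\mu\lambda_\mu^j$. Hence
\begin{equation}\label{vandermonde}
\sum_\mu X_\mu=\sum_\mu X_\mu\lambda_\mu=\sum_\mu X_\mu\lambda_\mu^2=0 .
\end{equation}
The coefficient of $e^{ikt}$ in $\ip{\gamma(t+u)}{\zeta(t-u)}+\ip{\gamma(t-u)}{\zeta(t+u)}$ is
\[
f_k(u)=\sum_\mu X_\mu\cos((k+2\mu)u).
\]
The first and last equations of \eqref{flex} give $f_k(\psi)=0$.

We claim that $f_k$ vanishes identically when $|k|\le2q$. As $f_{-k}=\overline{f_k}$, we may assume $k\ge0$. Suppose first that the $\lambda_\mu$ take at most three values, as happens when $k=0$. By \eqref{vandermonde}, the $X_\mu$ belonging to each value then sum to zero. Since $(k+2\mu)^2=k^2+4\lambda_\mu$, the function $\cos((k+2\mu)u)$ depends only on that value, and so $f_k=0$. Suppose next that the $\lambda_\mu$ are distinct. Then \eqref{vandermonde} gives $X_\mu=X/\prod_{\nu\ne\mu}(\lambda_\mu-\lambda_\nu)$ for some $X\in\CC$. So $0=f_k(\psi)=XD$, and Lemma \ref{nonzero} gives $X=0$. This proves the claim.

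Write $\zeta=\zeta_0+\zeta_1$, where $\zeta_0$ collects the terms with $|k|\le2q$. The claim says that
\[
\ip{\gamma(s)}{\zeta_0(t)}+\ip{\zeta_0(s)}{\gamma(t)}=0\qquad\text{for all }s,t.
\]
The vectors $\gamma(s)$ span $\RR^4$. Choosing four that form a basis shows that $\zeta_0=\Omega\gamma$ for a constant matrix $\Omega$, and the same identity then shows that $\Omega$ is skew. Since $\zeta_0\in\HH$, the matrix $\Omega$ commutes with $R$. So $\Omega\in\mathfrak g$.

The curve $\Omega\gamma$ contains only the frequencies $\pm1$ and $\pm q$, so $P(\zeta_0)=0$. By \eqref{symbol}, $P(\zeta_1)=P(\zeta)\le0$. For $|k|>2q$, both $|1+k|$ and $|q+k|$ exceed $q$, so the corresponding coefficients in \eqref{symbol} are positive. Hence $\zeta_1=0$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{rigidity}]
Suppose that a sequence of curves $c\notin G\gamma$ satisfies \eqref{constraints} and converges uniformly to $\gamma$. We suppress the index, and all implied constants below are independent of it. Replace each $c$ by a point of its $G$-orbit closest to $\gamma$ in $L^2$. Then $\xi=c-\gamma$ is $L^2$-orthogonal to $\mathfrak g\gamma$, and $\delta=\|\xi\|_{L^2}$ is positive and tends to zero. The second derivatives are bounded, so $c\to\gamma$ in $C^1$ and $w\to v$.

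The slack in \eqref{constraints} is measured by the nonnegative quantities
\[
e=v^2-w^2,\qquad\sigma(t)=w^4/\rho^2-|c''(t)|^2,\qquad\tau(t)=|\Delta c(t)|^2-4\rho^2 .
\]
We show that all three are of second order in $\delta$.

Since $p(1)=p(q)=0$, we have $P(\gamma)=0$ and $P(\xi)=P(c)$. Put $J(x)=x^2/\rho^2-(1+q^2)x+q^2$, so that $P(c)=J(w^2)-\avg\sigma$. Then $J(v^2)=P(\gamma)=0$. Using this and $v^2>2$, we find
\[
J'(v^2)=1+q^2-2q^2/v^2>1 .
\]
So eventually $J(w^2)\le-e$, which gives
\begin{equation}\label{key}
P(\xi)+\avg\sigma+e\le0 .
\end{equation}
By \eqref{symbol}, $P(\xi)\ge\frac12\avg|\xi''|^2-O(\delta^2)$. It follows from \eqref{key} that
\[
\|\xi\|_{H^2}=O(\delta),\qquad\avg\sigma=O(\delta^2),\qquad e=O(\delta^2).
\]

To estimate $\tau$, choose constants $\kappa_0,\kappa_1$ with $4\sin^2x\psi=\kappa_0+\kappa_1x^2$ at $x=1$ and at $x=q$. The form
\[
S(c)=\avg\big(|\Delta c|^2-\kappa_0|c|^2-\kappa_1|c'|^2\big)
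\]
is diagonal in the expansion \eqref{fourier}, and its coefficients with $k=0$ vanish. So $S(\gamma)=0$ and $S(c)=S(\xi)$. Since $|\Delta\gamma|=2\rho$, this gives $\avg\tau=S(\xi)-\kappa_1e=O(\delta^2)$.

Now expand the four constraints about $\gamma$:
\begin{align*}
2\ip\gamma\xi&=-|\xi|^2,&2\ip{\gamma''}{\xi''}&=-|\xi''|^2-\sigma-(v^2+w^2)e/\rho^2,\\
2\ip{\gamma'}{\xi'}&=-|\xi'|^2-e,&2\ip{\Delta\gamma}{\Delta\xi}&=-|\Delta\xi|^2+\tau .
\end{align*}
Because $\sigma$ and $\tau$ are nonnegative, each right side is $O(\delta^2)$ in $L^1$. A subsequence of $\xi/\delta$ converges weakly in $H^2$ and strongly in $H^1$ to some $\zeta\in\HH$. Dividing the four equations by $\delta$ shows that $\zeta$ satisfies \eqref{flex}. By \eqref{key} and weak lower semicontinuity, $P(\zeta)\le0$. Lemma \ref{linear} gives $\zeta\in\mathfrak g\gamma$. But $\zeta$ is orthogonal to $\mathfrak g\gamma$ and has $L^2$ norm $1$, a contradiction.
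\end{proof}

\section{Proofs of Theorems \ref{thin} and \ref{generic}}\label{proofs}

\begin{proof}[Proof of Theorem \ref{thin}]
Let $\gamma$ parametrize $K_q$, and let $c$ be an $r_q$-thick knot of speed $w\le v$ that is uniformly close to $\gamma$. By Lemmas \ref{balls} and \ref{necessary}, $|c''|\le w^2/\rho$. Hence $c$ is $C^1$-close to $\gamma$, and $w$ is close to $v$. Since $\pi\rho<v\varphi$ and $\varphi<\pi$, we get $\pi\rho<w\varphi<2\pi w-\pi\rho$. So Lemma \ref{necessary} also gives $|\Delta c|\ge2\rho$. By Proposition \ref{rigidity}, $c$ lies in the orbit $\mathcal O=SO(4)\gamma$. This proves (1).

Choose $\delta>0$ so that no round circle lies within uniform distance $\delta$ of $\mathcal O$, and so that every $r_q$-thick knot of length at most $L_q$ within distance $\delta$ of $\mathcal O$ belongs to $\mathcal O$. If (2) fails, then for every $\varepsilon>0$ there is an $(r_q-\varepsilon)$-thick knot of length at most $L_q+\varepsilon$ at distance exactly $\delta$ from $\mathcal O$. As $\varepsilon\to0$, these subconverge in $C^1$ to a knot of length at most $L_q$ at distance $\delta$ from $\mathcal O$. Inequality \eqref{T} passes to the limit, so this knot is $r_q$-thick. This contradicts the choice of $\delta$.
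\end{proof}

{\bf Remark.} The determinant of $\gamma,\gamma',\gamma'',\gamma'''$ is a nonzero constant. Its sign is preserved by rotations and by reversing the parameter, and is changed by reflections. So $K_q$ and its mirror image are unknots of the same length and thickness that are not joined by any isotopy preserving length and thickness.

\medskip

To prove Theorem \ref{generic} we insert a long spherical tube into $\RR^3$. The ends of the tube are joined with a half twist. This removes the rigid motions that could slide the coil out of the tube.

\begin{proof}[Proof of Theorem \ref{generic}]
Let $g\in\MM$. We must find, arbitrarily near $g$, a nonempty open set of metrics with the stated property. Take $q$ large with $q-\frac12\in\ZZ$. Let $\gamma$ be a tight coil and put $r=r_q$, so that $r\to0$ as $q\to\infty$.

\emph{Step 1: the metric.} Pull back the metric of $S^3$, with lengths multiplied by $1/r$, under the map
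\[
\RR\times\{x\in\CC:|x|\le100\}\to S^3,\qquad(s,x)\mapsto\big(\sqrt{1-r^2|x|^2}\,e^{irs},\,rx\big).
\]
The result differs from $ds^2+|dx|^2$ by $O(r^2)$ in each $C^k$ norm. It is invariant under the map $(s,x)\mapsto(s+2\pi/r,-x)$, which covers $R$. Let $V$ be the quotient solid torus. The coil lifts to a closed curve in $V$, which we again call $\gamma$. It lies in $\{|x|<1\}$ and is isotopic to the core of $V$. Its length $L=2\pi v/r$ exceeds $N+1$ when $q$ is large. Translations in $s$ and rotations in $x$ act on $V$ by isometries. Let $\mathcal O$ be the orbit of $\gamma$, which is compact.

Choose a smooth unit speed knot $\Gamma$ in $\RR^3$, of length $2\pi$ and of the given type. Choose a smooth orthonormal normal frame $e_1,e_2$ that changes sign after one circuit. For large $q$ the map
\[
(s,x_1+ix_2)\mapsto r^{-1}\Gamma(rs)+x_1e_1(rs)+x_2e_2(rs)
\]
embeds $V$ in $\RR^3$. It pulls the Euclidean metric back to $ds^2+|dx|^2+O(r)$ in each $C^k$ norm, and its derivatives and those of its inverse are bounded independently of $q$. Translate the image far away, where $g$ is nearly Euclidean. With a fixed cutoff function of $|x|$, form a metric $g_1$ equal to that of $V$ on $\{|x|\le90\}$ and equal to $g$ outside $V$. Taking $q$ and the translation large makes $g_1$ as close to $g$ as we like. The curves in $\mathcal O$ are long and have Euclidean curvature close to $1$, so they are not round circles.

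\emph{Step 2: rigidity for $g_1$.} Every $g_1$-ball of radius $20$ centered on the core of $V$ is isometric to a ball in the rescaled sphere. So Proposition \ref{tight}(2) and the pairwise equivalence in the proof of Lemma \ref{balls} show that $\gamma$ is $1$-thick for $g_1$.

Now take any $1$-thick knot for $g_1$ that has length at most $L$ and is uniformly close to $\gamma$. Lift it to the cover of $V$ and map it to $S^3$. This gives a curve $c\in\HH$ of speed $w\le v$. On each arc of length $10r$, the curve $c$ is injective and satisfies \eqref{T}. Since $v\varphi+\pi\rho<3\pi\rho<10r$, Lemma \ref{necessary} gives the constraints \eqref{constraints}, as in the previous proof. By Proposition \ref{rigidity}, the knot belongs to $\mathcal O$. We may therefore fix $\delta>0$ such that no round circle lies within distance $\delta$ of $\mathcal O$, and every $1$-thick knot for $g_1$ of length at most $L$ within distance $\delta$ of $\mathcal O$ belongs to $\mathcal O$.

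\emph{Step 3: nearby metrics.} We claim that there are a neighborhood $\mathcal U$ of $g_1$ and $\varepsilon\in(0,1/2)$ with the following property. For any metric in $\mathcal U$, a $1$-thick knot of length at most $L+\varepsilon$ that lies within $\delta$ of $\mathcal O$ in fact lies within $\delta/2$ of $\mathcal O$, and has length greater than $L-1/2$.

Otherwise there is a sequence of counterexamples, for metrics tending to $g_1$ and with $\varepsilon\to0$. By Lemma \ref{balls}, each of these knots misses the small open geodesic balls tangent to it. So it misses all tangent open Euclidean balls of some fixed radius $\rho_0>0$, and satisfies \eqref{T} in $\RR^3$ with $\rho_0$ in place of $\rho$. By the comments after Lemma \ref{necessary}, a subsequence converges in $C^1$ to a knot of $g_1$-length at most $L$. The distance condition of Lemma \ref{balls} passes to the limit, so this knot is $1$-thick for $g_1$. By Step 2 it belongs to $\mathcal O$. Along the subsequence, the distances to $\mathcal O$ therefore tend to $0$ and the lengths tend to $L$. This contradiction proves the claim.

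Finally, multiply $g_1$ by a function that is a constant slightly greater than $1$ on $V$ and equals $1$ outside a compact set. We obtain a metric $g_2\in\mathcal U$, as close to $g_1$ as we like, for which $\gamma$ has length less than $L+\varepsilon$ and is $r'$-thick for some $r'>1$. Normal geodesics minimize up to time $r'$, so they have no focal points before then. The exponential map is thus a smooth embedding of the closed unit normal disk bundle of $\gamma$, and this is an open condition on the metric.

For every metric near $g_2$, the knot $\gamma$ is therefore $1$-thick and has length between $N$ and $L+\varepsilon$, and its constant speed parametrization lies within $\delta/2$ of $\mathcal O$. By the claim, a $1$-thick isotopy that starts at $\gamma$ and never exceeds its length stays within $\delta/2$ of $\mathcal O$ and keeps length greater than $L-1/2$. So $\gamma$ is locked.
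\end{proof}

\begin{thebibliography}{99}

\bibitem{A} J. Ayala, \emph{Geometric constraints in link isotopy}, arXiv:2506.04442.

\bibitem{AB} J. Ayala Hoffmann and F. Bauermeister, \emph{Gordian diagrams and energy on the Reidemeister graph}, arXiv:2612.39631.

\bibitem{AH} J. Ayala Hoffmann and J. Hass, \emph{Gordian unlinks}, Rev. Mat. Iberoam. \textbf{42} (2026), 2193--2203.

\bibitem{B} F. Bauermeister, \emph{Gordian split links in the Gehring ropelength problem}, Fund. Math. \textbf{275} (2026), 217--253.

\bibitem{CFKSW} J. Cantarella, J. H. G. Fu, R. Kusner, J. M. Sullivan and N. C. Wrinkle, \emph{Criticality for the Gehring link problem}, Geom. Topol. \textbf{10} (2006), 2055--2115.

\bibitem{CKS} J. Cantarella, R. Kusner and J. M. Sullivan, \emph{On the minimum ropelength of knots and links}, Invent. Math. \textbf{150} (2002), 257--286.

\bibitem{CW} R. Connelly and W. Whiteley, \emph{Second-order rigidity and prestress stability for tensegrity frameworks}, SIAM J. Discrete Math. \textbf{9} (1996), 453--491.

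\bibitem{CH} A. Coward and J. Hass, \emph{Topological and physical link theory are distinct}, Pacific J. Math. \textbf{276} (2015), 387--400.

\bibitem{F} H. Federer, \emph{Curvature measures}, Trans. Amer. Math. Soc. \textbf{93} (1959), 418--491.

\bibitem{FHW} M. H. Freedman, Z.-X. He and Z. Wang, \emph{M\"obius energy of knots and unknots}, Ann. of Math. \textbf{139} (1994), 1--50.

\bibitem{G} H. Gerlach, \emph{Ideal knots and other packing problems of tubes}, Ph.D. thesis no.~4601, EPFL, 2010.

\bibitem{K} R. Kusner, \emph{On thickness and packing density for knots and links}, Contemp. Math. \textbf{304} (2002), arXiv:math/0203285.

\bibitem{KK} R. Kusner and W. Kusner, \emph{A Gordian pair of links}, Geom. Dedicata \textbf{217} (2023), article 47.

\bibitem{MMTB} A. Maritan, C. Micheletti, A. Trovato and J. R. Banavar, \emph{Optimal shapes of compact strings}, Nature \textbf{406} (2000), 287--290.

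\bibitem{N} A. Nabutovsky, \emph{Non-recursive functions, knots ``with thick ropes,'' and self-clenching ``thick'' hyperspheres}, Comm. Pure Appl. Math. \textbf{48} (1995), 381--428.

\bibitem{PPS} P. Piera\'nski, S. Przyby\l{} and A. Stasiak, \emph{Gordian unknots}, arXiv:physics/0103080.

\bibitem{SZ} N. C. Saldanha and P. Z\"uhlke, \emph{On the components of spaces of curves on the 2-sphere with geodesic curvature in a prescribed interval}, arXiv:1304.2629.

\end{thebibliography}

\end{document}
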